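\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[neveradjust]{paralist}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sC{\mathsf{C}}\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sG{\mathsf{G}}
\def\cD{\mathcal{D}}\def\cQ{\mathcal{Q}}\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\def\FF{\mathbb{F}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\Pn{(\mathrm{P}_{\mathrm{nai}})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\title{Ping-pong partners in linear groups of positive characteristic}
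\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{ping-pong partner} of a group element $f$ is an element $\gamma$ of infinite order with $\langle f,\gamma\rangle=\langle f\rangle*\langle\gamma\rangle$. A group has property $\Pn$ of Bekka, Cowling and de la Harpe if every finite set of nontrivial elements has a common partner. We determine exactly which finite subsets of an arbitrary linear group of positive characteristic have a common partner. In particular, (i) a torsion-free linear group of positive characteristic has $\Pn$ if and only if its amenable radical is trivial, (ii) the groups $\mathsf{PGL}_n(\FF_q[t])$ have $\Pn$, and (iii) the $C^*$-simple lattices $\mathsf{PSp}_{2n}(\FF_q[t])$, with $n\geq 2$ and $q$ odd, do not. The proof combines opposition in spherical buildings with the fact that, over a local field of positive characteristic, the projective closure of a cyclic group has box dimension zero.
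\end{abstract}

\section*{Introduction}

The Tits alternative~\cite{Tit:72} produces free subgroups of linear groups, but it does not allow one of the generators to be prescribed. Let $f\neq 1$ be an element of a group $\Gamma$. A \textit{(ping-pong) partner} of $f$ is an element $\gamma\in\Gamma$ of infinite order such that the natural map $\langle f\rangle*\langle\gamma\rangle\to\Gamma$ is injective. The group has \textit{property $\Pn$} if the elements of each finite subset of $\Gamma\backslash\{1\}$ have a common partner. Bekka, Cowling and de la Harpe~\cite{BCH:94} introduced this property and showed that it implies simplicity of the reduced $C^*$-algebra. They established it for Zariski dense subgroups of centre-free simple Lie groups of real rank one, and asked what happens in higher rank (see also \cite[Question~17]{dlH:07}).

Property $\Pn$ is well understood in the presence of negative curvature~\cite{AD:19,KS:16}. Its operator algebraic consequences are also settled for linear groups: such a group is $C^*$-simple if and only if its amenable radical is trivial~\cite{Poz:08,BKKO:17}, and the reduced $C^*$-algebra is then selfless~\cite{Vig:26}. Much less is known about $\Pn$ itself in higher rank. Soifer and Vishkautsan~\cite{SV:10} found common partners in $\mathsf{PSL}_n(\ZZ)$ for elements whose semisimple part is biproximal or of finite order. Poznansky~\cite{Poz:08} claimed $\Pn$ for Zariski dense subgroups of adjoint groups with no factor of type $\sA_n$, $\sD_{2n+1}$ or $\sE_6$. As pointed out by Janssens, Temmerman and Thilmany~\cite{JTT:25}, his proof depends on an incorrect statement about conjugacy classes meeting the big Bruhat cell. These authors give a sufficient condition for finite subgroups to have a common partner, and verify it for products of inner real forms of~$\mathsf{PGL}_n$.

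There are two difficulties. Firstly, a power of $f$ may map no flag of the required type to an opposite flag. Secondly, there may be no representation in which $f$ and $f^{-1}$ are both proximal. The powers of $f$ can then accumulate on an uncountable set of singular maps, and the fixed flags of a partner must be in general position with respect to all of them at once.

In this paper we overcome both difficulties in positive characteristic, and so solve the problem of Bekka, Cowling and de la Harpe for all linear groups over fields of positive characteristic. We make no assumption of finite generation, discreteness or connectedness. We do not settle the question in its original setting of real Lie groups (see Remark~\ref{rem:zero}).

To state the results, let $\Omega$ be an algebraically closed field of characteristic $p>0$, and let $\Gamma$ be any subgroup of $\mathsf{GL}_d(\Omega)$. Let $\overline{\Gamma}^{\circ}$ be the identity component of its Zariski closure, and put $\Gamma^{\circ}=\Gamma\cap\overline{\Gamma}^{\circ}$. The adjoint group $G$ of the quotient of $\overline{\Gamma}^{\circ}$ by its solvable radical is a direct product of simple groups~$G_i$. Conjugation gives a homomorphism
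$$
\Ad:\Gamma\to\Aut(G)
$$
with virtually solvable kernel. We call a factor $G_i$ \textit{essential} if the image of $\Gamma^{\circ}$ in $G_i$ contains an element of infinite order.

Our first theorem says that elements of infinite order meet only the obvious obstruction.

\begin{thm1}\label{thm:infinite}
Let $f\in\Gamma$ have infinite order. The following are equivalent:
\begin{compactenum}[$(1)$]
\item $f$ has a partner in $\Gamma$;
\item no nontrivial power of $f$ lies in the amenable radical of $\Gamma$;
\item $\Ad(f)$ has infinite order.
\end{compactenum}
\end{thm1}

Torsion elements meet a further obstruction. A \textit{long root elation} of a simple group is a nontrivial element of a long root subgroup, where all roots count as long in the simply laced types. An automorphism $a\neq 1$ is \textit{small} if $\langle Y,a(Y)\rangle$ is unipotent for every long root subgroup~$Y$. Small automorphisms are rare (see Lemmas~\ref{lem:laced} and~\ref{lem:two}). A pair $(a,b)$ of automorphisms of $G_i$ is \textit{forbidden} if either
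\begin{compactenum}
\item[(F1)] $a$ is small and $b$ is a long root elation, or
\item[(F2)] $p\neq 2$, and for some identification $G_i=\mathsf{PSO}(E)$ with $\dim E\geq 7$, the automorphism $a$ is induced by a reflection and $b$ is induced by an isometry $\tilde b\neq 1$ with $(\tilde b-1)^2=0$.
\end{compactenum}

\begin{thm1}\label{thm:finite}
Let $f\in\Gamma\backslash\{1\}$ have finite order. Then $f$ has a partner in $\Gamma$ if and only if there is an essential factor $G_i$ whose stabiliser in $\langle f\rangle$ acts faithfully on $G_i$ and contains no forbidden pair.
\end{thm1}

No new obstruction appears when several elements are considered together.

\begin{thm1}\label{thm:common}
Let $F$ be a finite subset of $\Gamma\backslash\{1\}$. If each element of $F$ has a partner in $\Gamma$, then the elements of $F$ have a common partner in $\Gamma$.
\end{thm1}

These three theorems decide property $\Pn$ for every linear group of positive characteristic. A group with $\Pn$ has trivial amenable radical, and the converse holds under a mild assumption on torsion.

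\begin{cor1}\label{cor:torsionfree}
Suppose that $\Gamma$ has trivial amenable radical.
\begin{compactenum}[$(1)$]
\item If every torsion element of $\Gamma$ has prime power order, and in particular if $\Gamma$ is torsion-free, then $\Gamma$ has property $\Pn$.
\item If $\Gamma$ is finitely generated, then some normal subgroup of finite index has property $\Pn$.
\end{compactenum}
\end{cor1}

We say that $p$ is \textit{special} if $p=2$ in types $\sB_n$, $\sC_n$, $\sF_4$, or $p=3$ in type $\sG_2$.

\begin{cor1}\label{cor:simple}
Let $\Gamma$ be a Zariski dense subgroup of an adjoint simple group $G$ over $\Omega$, and suppose that $\Gamma$ is not locally finite. If $G$ is simply laced, or if $p$ is special, then $\Gamma$ has property $\Pn$. In particular, $\mathsf{PGL}_n(\FF_q[t])$ has property $\Pn$ for all $n\geq 2$ and all $q$.
\end{cor1}

Corollary~\ref{cor:simple} includes the three types left out in~\cite{Poz:08}. Its hypothesis on the type cannot be dropped, even for lattices.

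\begin{cor1}\label{cor:Sp}
Let $n\geq 2$ and let $q$ be odd. The group $\mathsf{PSp}_{2n}(\FF_q[t])$ has trivial amenable radical, and it contains an element of order $2p$ with no partner.
\end{cor1}

Several ingredients come from earlier work. The passage to local fields is due to Tits~\cite{Tit:72}, and limits of minimal rank are used in~\cite{GM:89,AMS:95}. The relevance of the Bruhat decomposition to partners appears in~\cite{Poz:08}; see~\cite{LLV:26} for a related use of opposition. The need for a torsion element to embed in a single factor was observed in~\cite{JTT:25}. The relations caused by forbidden pairs are mixed identities of the kind found by Tomanov~\cite{Tom:85} and Gordeev~\cite{Gor:98}, and we adapt the word ``small'' from the latter. Ping-pong with abelian subgroups of lattices in $\mathsf{SL}_3$ over nonarchimedean fields is carried out in~\cite{DKT:25}. Our main new step is the treatment of elements with no proximality. In positive characteristic their powers accumulate on a set of box dimension zero, and we show that a Zariski dense group can avoid any family of hypersurfaces of that size.

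The paper is organised as follows. Section~\ref{sec:background} fixes notation and collects some basic lemmas. In Section~\ref{sec:criterion} we prove a general criterion for the existence of a common partner. We verify this criterion for automorphisms of infinite order in Section~\ref{sec:infinite}, and for automorphisms of finite order in Section~\ref{sec:finite}. The results stated above are deduced in Section~\ref{sec:proofs}.

\section{Background and definitions}\label{sec:background}

In this section we set up the algebraic groups and modules that we use. Our general references are \cite{Jan:03,St:68,St:16}. Automorphisms of algebraic groups are always algebraic.

\subsection{Semisimple groups and their automorphisms}\label{sec:groups}

Let $G$ be an adjoint semisimple group over $\Omega$, with its split structure over $\FF_p$. Fix a maximal torus $T$ and a Borel subgroup $B=TU$. Let $\Phi$ be the root system, $\Phi^+$ the set of positive roots, $W$ the Weyl group, and $U_{\alpha}=\{x_{\alpha}(c)\mid c\in\Omega\}$ the root subgroups. Let $2\rho^{\vee}$ be the sum of the positive coroots. We have $\Aut(G)=G\rtimes D$, where $D$ is the finite group of standard graph automorphisms (which may permute the simple factors). If $G$ is simple, we write $\varphi$ for the highest root and $\varphi'$ for the highest short root.

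By a theorem of Steinberg \cite[Theorem~7.2]{St:68}, every automorphism of a connected linear algebraic group normalises a Borel subgroup. An automorphism of $G$ normalising $B$ can be written as $nu$, where $u\in U$ and $n$ normalises both $T$ and $B$.

Suppose that $G$ is simple, simply laced and not of type $\sA_{2n}$, and let $1\neq\sigma\in D$. Then $\sigma$ has order $2$ or $3$, and the following facts are standard. The roots in each $\sigma$-orbit are mutually perpendicular, and $\sigma$ centralises $U_{\alpha}$ whenever it fixes $\alpha$. If $G$ has type $\sA_{2n-1}$, $\sD_n$ or $\sE_6$ and $\sigma$ has order $2$, then the fixed group $G^{\sigma}$ is adjoint simple of type $\sC_n$, $\sB_{n-1}$ or $\sF_4$, respectively. If $\sigma$ has order $3$, it has type $\sG_2$. The group $G^{\sigma}$ has Borel subgroup $B^{\sigma}$ and Weyl group $W^{\sigma}$. Averaging gives a bijection from the $\sigma$-orbits on $\Phi$ to the roots of $G^{\sigma}$. The long root subgroups of $G^{\sigma}$ relative to $T^{\sigma}$ are the groups $U_{\alpha}$ with $\sigma\alpha=\alpha$.

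We say that $\theta\in\Aut(G)$ \textit{degenerates} to $\theta'$ if $\theta'$ lies in the Zariski closure of the set of $G$-conjugates of $\theta$.

\begin{lemma}\label{lem:degenerate}
\begin{compactenum}[$(1)$]
\item If $n\in\Aut(G)$ normalises $T$ and $B$, and $u\in U$, then $nu$ degenerates to $n$.
\item Let $\sigma\in D$ and $u=\prod_{\alpha\in R}x_{\alpha}(c_{\alpha})$, where $\emptyset\neq R\subseteq\Phi^+$. Suppose that the $\sigma$-averages $\bar\alpha$ of the roots $\alpha\in R$ are pairwise non-proportional. If $\bar\alpha$ spans an extreme ray of the cone that they generate, then $\sigma u$ degenerates to $\sigma x_{\alpha}(c_{\alpha})$. At least one such $\alpha$ exists.
\end{compactenum}
\end{lemma}

\begin{proof}
For (1), conjugate by $2\rho^{\vee}(c)$, which commutes with $n$, and let $c\to 0$. In (2) the cone is rational and contains no line, and so it has an extreme ray. If $\bar\alpha$ spans one, then there is a $\sigma$-fixed cocharacter $\mu$ vanishing on $\alpha$ and positive on $R\backslash\{\alpha\}$. Conjugate by $\mu(c)$ and let $c\to 0$.
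\end{proof}

\subsection{Domestic endomorphisms}

A \textit{symmetric weight} is a nonzero dominant element $\lambda$ of the root lattice with $-\lambda\in W\lambda$. Let $V=L(\lambda)$ be the corresponding simple $G$-module, with highest weight vector $v$. It carries a nondegenerate invariant bilinear form $(\cdot,\cdot)$. This form is unique up to a scalar, and so it is symmetric or skew-symmetric. The cone $X=\Omega\cdot Gv$ is closed and irreducible, and it spans $V$.

We say that an automorphism \textit{fixes} $\lambda$ if its image in $D$ does. The action of $G$ on $V$ extends to the group of such automorphisms, with the graph automorphisms fixing $v$. This action preserves $X$, and it preserves the form up to scalars. All of this is defined over $\FF_p$.

Since $B$ stabilises the line $\Omega v$, for $g\in BwB$ we have
\begin{align}\label{eq:bruhat}
(gv,v)\neq 0\quad\text{if and only if}\quad w\lambda=-\lambda.
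\end{align}

\begin{defn}
An endomorphism $\tau$ of $V$ is \textit{$\lambda$-domestic} if $(\tau x,x)=0$ for all $x\in X$. Over a field that is not algebraically closed, the condition is to be tested over an algebraic closure.
\end{defn}

By (\ref{eq:bruhat}), an automorphism fixing $\lambda$ is $\lambda$-domestic exactly when it maps no conjugate of the parabolic subgroup $\mathrm{Stab}_G(\Omega v)$ to an opposite one. This agrees with the terminology for buildings in~\cite{TTM:11,PVM:22}. The $\lambda$-domestic endomorphisms form a $G$-invariant subspace of $\End(V)$. Hence \textit{every degeneration of a $\lambda$-domestic automorphism is $\lambda$-domestic}.

Suppose that $G$ is simple and $g\in BwB$. The group $\langle U_{\varphi},gU_{\varphi}g^{-1}\rangle$ is conjugate to $\langle U_{\varphi},U_{w\varphi}\rangle$, and so it is unipotent if and only if $w\varphi\neq-\varphi$. Thus the small automorphisms are precisely the nontrivial $\varphi$-domestic ones.

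The next lemma is our tool for showing that an endomorphism is not domestic.

\begin{lemma}\label{lem:perp}
Let $\beta_1,\ldots,\beta_l\in\Phi^+$ be mutually perpendicular, with $\beta_i\pm\beta_j\notin\Phi$, and suppose that $\lambda=\beta_1+\cdots+\beta_l$ is dominant. Let $Z=U_{-\beta_1}\cdots U_{-\beta_l}\cong\Omega^l$, and call $z\in Z$ generic if none of its coordinates is zero. Then $\lambda$ is a symmetric weight, and the following hold.
\begin{compactenum}[$(1)$]
\item If $z\in Z$ is generic, then $(zv,v)\neq 0$.
\item Let $n\in\Aut(G)$ normalise $T$ and permute the roots $\beta_i$. If $z^{-1}nzn^{-1}$ is generic for some $z\in Z$, then $n$ is not $\lambda$-domestic.
\end{compactenum}
\end{lemma}

\begin{proof}
The element $w=s_{\beta_1}\cdots s_{\beta_l}$ maps $\lambda$ to $-\lambda$. The groups $\langle U_{\beta_i},U_{-\beta_i}\rangle$ commute with one another, and so a generic element of $Z$ lies in $BwB$ (this is a case of \cite[Lemma~1.1]{PVM:22}). Now (1) follows from~(\ref{eq:bruhat}). In (2) we have $nv=cv$ with $c\neq 0$, and so $(nzv,zv)=c\,(z^{-1}nzn^{-1}v,v)\neq 0$.
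\end{proof}

Let $G$ be simple and $\lambda\in\{\varphi,\varphi'\}$. Taking $l=1$ and conjugating by $W$, we obtain two facts about each root $\alpha\in W\lambda$:
\begin{compactenum}
\item[(R1)] a nontrivial element of $U_{\alpha}$ is not $\lambda$-domestic;
\item[(R2)] a $\lambda$-domestic automorphism normalising $T$ and fixing $\alpha$ centralises $U_{\alpha}$.
\end{compactenum}

\subsection{Free products and local fields}

We use the ping-pong lemma in the following form. Let a group containing $A\neq 1$ and $\gamma$ act on a set with disjoint nonempty subsets $Y$ and $Y'$. If $aY\subseteq Y'$ for all $a\in A\backslash\{1\}$, and $\gamma^mY'\subseteq Y$ for all $m\neq 0$, then $\gamma$ has infinite order and $\langle A,\gamma\rangle=A*\langle\gamma\rangle$.

\begin{lemma}\label{lem:normal}
Let $\Pi=A*\ZZ$. The intersection of finitely many nontrivial normal subgroups of $\Pi$ is nontrivial. If $A\neq 1$, then $\Pi$ has no nontrivial amenable normal subgroup.
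\end{lemma}

\begin{proof}
The case $A=1$ is clear. Otherwise $\Pi$ acts faithfully and minimally on its Bass--Serre tree, with no invariant line or end. Hence every nontrivial normal subgroup contains a nonabelian free group and has trivial centraliser. Normal subgroups with trivial intersection commute, and both statements follow.
\end{proof}

Tits \cite[Lemma~4.1]{Tit:72} proved that if $k$ is a finitely generated field and $c\in k^{\times}$ has infinite order, then $k$ embeds in a local field in which $|c|\neq 1$. We need the following consequence.

\begin{lemma}\label{lem:place}
Let $k\subseteq\Omega$ be finitely generated, and suppose that $g\in G(k)$ has infinite order in the simple factor $G_1$. There are a power $s$ of $g$ and a local field $K\supseteq k$ such that:
\begin{compactenum}[$(1)$]
\item the Zariski closure of $\langle s\rangle$ is a torus;
\item $s$ is $G(K)$-conjugate to an element $s'\in T(K)$ with $|\alpha(s')|\neq 1$ for some root $\alpha$ of $G_1$;
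\item $\langle s\rangle$ is unbounded on $L(\lambda)$ over $K$, for every symmetric weight $\lambda$ that is nonzero on $G_1$.
\end{compactenum}
\end{lemma}

\begin{proof}
Unipotent elements have finite order, and so some positive power $s$ of $g$ satisfies (1). Over a finite extension $k'$ of $k$ it is conjugate to an element $s'\in T(k')$, and $\alpha(s')$ has infinite order for some root $\alpha$ of $G_1$. Tits' lemma, applied to $k'$, gives (2). After conjugating by $W$ we have $|\alpha(s')|\geq 1$ for all simple roots $\alpha$, with strict inequality for some simple root of $G_1$. The coefficients of $\lambda$ in the simple roots are nonnegative, and those belonging to $G_1$ are positive. Thus $|\lambda(s')|>1$, which gives (3).
\end{proof}

A bounded subset of a finite dimensional normed space over a local field is \textit{thin} if it can be covered by $\varepsilon^{-o(1)}$ balls of radius $\varepsilon$ as $\varepsilon\to 0$. In other words, it has box dimension zero. Thinness does not depend on the norm. It passes to closures, finite unions and images under polynomial maps.

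\section{A criterion for common partners}\label{sec:criterion}

In this section we prove the dynamical result behind all of our constructions. Let $k\subseteq\Omega$ be a finitely generated field, and let $\Delta$ be a subgroup of $G(k)\rtimes D$ such that $\Lambda=\Delta\cap G$ is Zariski dense in $G$. We keep this notation until the end of Section~\ref{sec:finite}.

\begin{defn}\label{defn:tame}
A nontrivial subgroup $A\leq\Delta$ is \textit{tame} if there are a local field $K\supseteq k$, a symmetric weight $\lambda$ fixed by $A$, and a subset $\cT\subseteq\End(V)$, where $V$ is $L(\lambda)$ over $K$, such that:
\begin{compactenum}
\item[(T1)] $\Lambda$ is unbounded in $\mathsf{GL}(V)$;
\item[(T2)] $\cT$ lies in the closure of $K\cdot A$, and contains a scalar multiple of each element of $A\backslash\{1\}$;
\item[(T3)] $\cT$ is compact and thin;
\item[(T4)] no element of $\cT$ is $\lambda$-domestic.
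\end{compactenum}
\end{defn}

\begin{thm}\label{thm:criterion}
Let $A_1,\ldots,A_m$ be tame subgroups of $\Delta$. There is an element $\gamma\in\Lambda$ of infinite order with $\langle A_j,\gamma\rangle=A_j*\langle\gamma\rangle$ for all $j$.
\end{thm}

Fix data $K_j,\lambda_j,V_j,\cT_j$ for each $A_j$. We usually omit the index $j$. It is understood that all vector spaces, and the objects in them, depend on $j$, while \textit{all elements of $\Lambda$ are chosen independently of $j$}.

Simultaneous choices are possible for the following reason. Let $P$ be a nonzero regular function on $G$ with coefficients in an extension $K$ of $k$. Expanding $P$ in a $k$-basis of $K$ shows that $\{g\in\Lambda\mid P(g)\neq 0\}$ is a nonempty Zariski open subset of $\Lambda$. Since $\Lambda$ is irreducible, finitely many such sets have a common point, even when they come from different fields $K$. For example, since $V$ is absolutely simple,
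\begin{align}\label{eq:simple}
\{g\in\Lambda\mid\tau g\tau'\neq 0\}\text{ is open and nonempty for all nonzero $\tau,\tau'\in\End(V)$.}
\end{align}

\subsection{Endomorphisms of minimal rank}

Let $\cS$ be the closure of $K\cdot\Lambda A$ in $\End(V)$. This is a semigroup containing $\cT$, and it is closed under taking adjoints $\tau\mapsto\tau^*$. Let $r$ be the least rank of a nonzero element of $\cS$. By (T1) we have $r<\dim V$. Since $\Lambda$ has finite index in $\Lambda A$, the rank $r$ is attained in the closure of $K\cdot\Lambda$.

\begin{lemma}\label{lem:sequence}
There is a sequence $(s_n)$ in $\Lambda$ which, for every $j$, converges after rescaling to an endomorphism $\pi$ of $V_j$ of rank $r_j$.
\end{lemma}

\begin{proof}
Let $\cR\subseteq\prod_j\End(V_j)$ be the closure of the set of tuples $(c_1g,\ldots,c_mg)$ with $c_j\in K_j$ and $g\in\Lambda$. It is a semigroup. By compactness of projective spaces, for each $j$ there is $\pi^{(j)}\in\cR$ with all components nonzero and with $j$th component of rank $r_j$. By~(\ref{eq:simple}) we can choose $g_1,\ldots,g_{m-1}\in\Lambda$ in turn so that all components of $\pi^{(1)}g_1\pi^{(2)}\cdots g_{m-1}\pi^{(m)}$ are nonzero. The $j$th component of this element of $\cR$ has rank at most $r_j$, and hence exactly $r_j$.
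\end{proof}

Put $\pi_+=\pi$ and $\pi_-=\pi^*$, so that $s_n^{\pm 1}$ converges after rescaling to $\pi_{\pm}$. Let $M=\bigwedge^rV$, with the induced form, and write $\hat\tau=\bigwedge^r\tau$ (we omit the hat for group elements). The maps $\hat\pi_{\pm}$ have rank one and are adjoint to each other. So there are nonzero vectors $e_{\pm}\in M$ such that, up to sign,
$$
\hat\pi_+y=(y,e_-)e_+\quad\text{and}\quad\hat\pi_-y=(y,e_+)e_-\quad\text{for all $y\in M$}.
$$
The products $\pi_+\pi_-$ and $\pi_-\pi_+$ are singular, and are limits of scalars. Hence they are zero, and so
\begin{align}\label{eq:isotropic}
(e_+,e_+)=(e_-,e_-)=0.
\end{align}
By the minimality of $r$, an element of $\cS$ is nonzero if and only if its $r$th exterior power is nonzero. Therefore, for $\tau\in\cS$ and $\epsilon,\eta\in\{+,-\}$,
\begin{align}\label{eq:dichotomy}
(\hat\tau e_{\epsilon},e_{\eta})\neq 0\quad\text{if and only if}\quad\pi_{\eta}^*\tau\pi_{\epsilon}\neq 0.
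\end{align}

\begin{lemma}\label{lem:nonzero}
Let $\tau\in\cS$ and $\epsilon,\eta\in\{+,-\}$.
\begin{compactenum}[$(1)$]
\item If $\hat\tau e_{\epsilon}\neq 0$, then $(\hat\tau e_{\epsilon},he_{\eta})\neq 0$ for some $h\in\Lambda$.
\item If $\tau$ is not $\lambda$-domestic, then $(\hat\tau ge_{\epsilon},ge_{\epsilon})\neq 0$ for some $g\in\Lambda$.
\end{compactenum}
\end{lemma}

\begin{proof}
(1) We have $\tau\pi_{\epsilon}\neq 0$, and so $\pi_{\eta}^*h^{-1}\tau\pi_{\epsilon}\neq 0$ for some $h\in\Lambda$ by~(\ref{eq:simple}). Now apply~(\ref{eq:dichotomy}).

(2) The set $X(K)$ is closed, spans $V$, and is preserved by $K\cdot\Lambda$. Hence it is preserved by $\pi_{\epsilon}$, and the image of $\pi_{\epsilon}$ contains a nonzero vector $x\in X(K)$. Since $G$ is transitive on the lines of the cone $X$ and $\tau$ is not domestic, the regular function $g\mapsto(\tau gx,gx)$ is nonzero. Choose $g\in\Lambda$ at which it does not vanish. Then $\pi_{\epsilon}^*g^{-1}\tau g\pi_{\epsilon}\neq 0$, and (\ref{eq:dichotomy}) applies again.
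\end{proof}

\subsection{Avoiding a thin family of quadrics}

Zariski density lets us avoid finitely many hypersurfaces. The next proposition extends this to a thin compact family. Its proof is an elementary relative of Guivarc'h's regularity theorem for stationary measures~\cite{Gui:90}.

\begin{prop}\label{prop:avoid}
Let $\epsilon\in\{+,-\}$. For each $j$ let $\cQ_j$ be a compact thin set of quadratic forms on $M_j$, none of which vanishes identically on $\Lambda e_{\epsilon}$. There is $g\in\Lambda$ such that $Q(ge_{\epsilon})\neq 0$ for all $j$ and all $Q\in\cQ_j$.
\end{prop}

\begin{proof}
By symmetry we may take $\epsilon=+$. Fix a norm on $M$, and let $Y$ be the closure of the image of $\Lambda e_+$ in $\PP(M)$. For a quadratic form $Q$ and $y\in\PP(M)$ write
$$
|Q|(y)=|Q(y)|/|y|^2\quad\text{and}\quad\|Q\|=\max_{y\in Y}|Q|(y).
$$
Then $\|\cdot\|$ is a norm on the space $\cW$ of quadratic forms modulo those vanishing on $Y$.
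\medskip

\noindent\textit{Claim 1: There are $\delta>0$, elements $a_1,\ldots,a_l,g_1\in\Lambda$, and subsets $Y_1,\ldots,Y_l\subseteq Y$ with $g_1e_+\in Y_1$, with the following properties. Each $a_i$ maps $Y_1\cup\cdots\cup Y_l$ into $Y_i$, and each $Q\in\cW$ has a ``good'' index $i$, for which $|Q|\geq\delta\|Q\|$ on $Y_i$.} The spaces $\cW$ are finite dimensional. So we can choose $g_1,\ldots,g_l\in\Lambda$ such that, for every $j$, no nonzero element of $\cW$ vanishes at all of the points $g_ie_+$. By compactness of $\PP(\cW)$ there are $\delta>0$ and compact neighbourhoods $Y_i$ of $g_ie_+$ in $Y$ such that every $Q$ has a good index. By Lemma~\ref{lem:nonzero}(1) and the irreducibility of $\Lambda$, there is $h\in\Lambda$ with $(hg_ie_+,e_-)\neq 0$ for all $i$ and $j$. After shrinking the sets $Y_i$ we have $(hy,e_-)\neq 0$ on their union. On this compact set the maps $g_is_nh$ converge uniformly to the point $g_ie_+$. Thus $a_i=g_is_nh$ is as required when $n$ is large.
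\medskip

Choose $C\geq 2$ with $C^{-1}|y|^2\leq|a_iy|^2\leq C|y|^2$ for all $i$, $j$ and $y\in M$. Let $g=a_{i_1}\cdots a_{i_N}g_1$, where $i_1,\ldots,i_N$ are independent and uniformly distributed in $\{1,\ldots,l\}$.
\medskip

\noindent\textit{Claim 2: For each $Q$, with probability at least $1-(1-1/l)^N$ we have $|Q|(ge_+)\geq\delta C^{-2N}\|Q\|$.} Let $Q_u=Q\circ(a_{i_1}\cdots a_{i_u})$ for $0\leq u<N$. Given $i_1,\ldots,i_u$, the index $i_{u+1}$ is good for $Q_u$ with probability at least $1/l$. So, with the stated probability, this happens for some $u$. The point $y=a_{i_{u+1}}\cdots a_{i_N}g_1e_+$ lies in $Y_{i_{u+1}}$. Since $Y$ is $\Lambda$-invariant we have $\|Q_u\|\geq C^{-u}\|Q\|$, and therefore
$$
|Q|(ge_+)\geq C^{-u}|Q_u|(y)\geq\delta C^{-u}\|Q_u\|\geq\delta C^{-2u}\|Q\|.
$$
This proves the claim.
\medskip

By compactness there is $\kappa>0$ with $\|Q\|\geq\kappa$ on every $\cQ_j$. Let $\varepsilon=\frac12\kappa\delta C^{-2N}$. Since the sets $\cQ_j$ are thin, they contain $\varepsilon$-nets for $\|\cdot\|$ with $e^{o(N)}$ elements in total. So for large $N$ there is a value of $g$ for which the inequality of Claim~2 holds at every point of every net. For this $g$ we have $|Q|(ge_+)\geq 2\varepsilon-\varepsilon>0$ for all $j$ and all $Q\in\cQ_j$.
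\end{proof}

\subsection{The ping-pong table}

We can now construct the partner.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The forms $y\mapsto(\hat\tau y,y)$ with $\tau\in\cT$ make up a compact thin set. By (T4) and Lemma~\ref{lem:nonzero}(2), none of them vanishes on $\Lambda e_+$ or on $\Lambda e_-$. Proposition~\ref{prop:avoid} gives $g\in\Lambda$ such that $y_+=ge_+$ satisfies $(\hat\tau y_+,y_+)\neq 0$ for all $\tau\in\cT$. In particular $\hat\tau y_+$ and $\hat\tau^*y_+$ are nonzero. By Lemma~\ref{lem:nonzero}, none of the quadratic forms
$$
y\mapsto(\hat\tau y,y),\qquad y\mapsto(\hat\tau y_+,y)^2,\qquad y\mapsto(\hat\tau^*y_+,y)^2,\qquad y\mapsto(y_+,y)^2\qquad(\tau\in\cT)
$$
vanishes on $\Lambda e_-$. A second application of Proposition~\ref{prop:avoid} gives $h\in\Lambda$ such that none of them vanishes at $y_-=he_-$. Together with~(\ref{eq:isotropic}), this shows that
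$$
(\hat\tau y_{\epsilon},y_{\eta})\neq 0,\qquad(y_+,y_-)\neq 0,\qquad(y_{\epsilon},y_{\epsilon})=0\qquad\text{for all $\tau\in\cT$ and all signs $\epsilon,\eta$}.
$$

For $c>0$ let $R_{\pm}=\{y\in\PP(M)\mid|(y,y_{\pm})|\geq c|y|\}$. Since $\cT$ is compact, we can choose $c$, and neighbourhoods $N_{\pm}$ of $y_{\pm}$ in $\PP(M)$, such that
$$
N_+\subseteq R_-\backslash R_+,\qquad N_-\subseteq R_+\backslash R_-,\qquad\hat\tau(N_+\cup N_-)\subseteq R_+\cap R_-\quad\text{for all $\tau\in\cT$}.
$$
After rescaling, $gs_nh^{-1}$ converges on $M$ to the map $y\mapsto(y,y_-)y_+$, and its inverse converges to $y\mapsto(y,y_+)y_-$. So for large $n$ the element $\gamma=gs_nh^{-1}$ satisfies $\gamma R_-\subseteq N_+$ and $\gamma^{-1}R_+\subseteq N_-$, for all $j$.

The sets $N_+\cup N_-$ and $R_+\cap R_-$ are disjoint and nonempty. Each power $\gamma^i$ with $i\neq 0$ maps the second into the first. By (T2), each element of $A\backslash\{1\}$ maps the first into the second. The ping-pong lemma completes the proof.
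\end{proof}

\section{Automorphisms of infinite order}\label{sec:infinite}

In this section we show that infinite cyclic groups always satisfy the criterion. The characteristic plays its decisive role in Claim~1 below.

\begin{thm}\label{thm:tameinfinite}
If $\theta\in\Delta$ has infinite order, then $\langle\theta\rangle$ is tame.
\end{thm}

\begin{proof}
Some power of $\theta$ lies in $\Lambda$ and has infinite order in a simple factor $G_1$. Lemma~\ref{lem:place} provides a power $s=\theta^N\in\Lambda$, with $N\geq 1$, and a local field $K$. Let $G_1,\ldots,G_l$ be the factors in the $\theta$-orbit of $G_1$, with highest roots $\varphi_1,\ldots,\varphi_l$. The symmetric weight $\lambda=\varphi_1+\cdots+\varphi_l$ is fixed by $\theta$, and (T1) holds by Lemma~\ref{lem:place}(3).

Write $K=\FF_q(\!(t)\!)$. The element $s$ is diagonalisable on $V$ over $K$. For $m\in\ZZ$ let $d_m$ be the multiple of $s^m$ by a power of $t$ whose largest eigenvalue has absolute value~$1$. Let $\cT$ be the closure of
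$$
\{\theta^id_m\mid 0\leq i<N,\ m\in\ZZ,\ (i,m)\neq(0,0)\}.
$$
Then (T2) holds, and it remains to check (T3) and (T4).
\medskip

\noindent\textit{Claim 1: $\cT$ is compact and thin.} In an eigenbasis of $s$, each diagonal entry of $d_m$ has the form $t^{b|m|}u^m$. Here $u\in\FF_q[\![t]\!]^{\times}$ is independent of $m$, and the integer $b\geq 0$ depends only on the entry and the sign of $m$. In particular $\cT$ is bounded.

Let $L\geq 1$, and let $p^a$ be the least power of $p$ with $p^a\geq L$. Since $(1+tx)^{p^a}=1+t^{p^a}x^{p^a}$, every unit $u$ satisfies $u^{(q-1)p^a}\equiv 1\bmod t^L$. So for $|m|\geq L$ the reduction of $d_m$ modulo $t^L$ depends only on the sign of $m$ and on its residue modulo $(q-1)p^a$. The matrices $d_m$ therefore lie in at most $2L+2pqL$ balls of radius $|t|^L$, and the claim follows.
\medskip

From now on we work over an algebraic closure of $K$, with the extended absolute value. The module $V$ and the cone $X$ do not depend on the choice of $B$ and $T$, and so we may adapt that choice to $\theta$.
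\medskip

\noindent\textit{Claim 2: For each $\epsilon=\pm 1$ we can choose $B$ and $T$ so that $\theta$ normalises $B$, $s\in T$, $|\alpha(s^{\epsilon})|\geq 1$ for all $\alpha\in\Phi^+$, and $|\varphi_i(s^{\epsilon})|>1$ for $1\leq i\leq l$.} Let $S$ be the Zariski closure of $\langle s\rangle$, a torus centralised by $\theta$. The valuation of $K$ is discrete, and so the map $\chi\mapsto\log|\chi(s^{\epsilon})|$ on characters of $S$ is a positive multiple of a cocharacter $\nu$. Let $P$ be the parabolic subgroup on whose roots $\nu$ is nonnegative. It is normalised by $\theta$, and by Steinberg's theorem $\theta$ normalises a Borel subgroup $B\leq P$. Then $s=\theta^N$ lies in $N_G(B)=B$, and we choose $T$ with $S\leq T\leq B$. The inclusion $B\leq P$ gives the first inequality. It follows that $|\varphi_i(s^{\epsilon})|$ is the maximum of $|\alpha(s)|$ over the roots $\alpha$ of $G_i$. This exceeds $1$ for $i=1$. It is independent of $i$, because $\theta$ commutes with $s$ and permutes $G_1,\ldots,G_l$ transitively.
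\medskip

Given $B$ and $T$ as in Claim~2, let $Z=U_{-\varphi_1}\cdots U_{-\varphi_l}$.
\medskip

\noindent\textit{Claim 3: If $m\neq 0$, then $\theta^m$ is not $\lambda$-domestic.} Take $\epsilon=1$, and write $\theta^m=nu$ with $u\in U$ and $n$ normalising $T$ and $B$. By Lemma~\ref{lem:degenerate}(1) it is enough to treat $n$. Since $U$ centralises $U_{\varphi_1}\cdots U_{\varphi_l}$, the elements $n$ and $\theta^m$ act on this group in the same way. So $n^N$ acts on $U_{\varphi_i}$ by the scalar $\varphi_i(s)^m\neq 1$, and on $U_{-\varphi_i}$ by the inverse scalar. Thus $n$ acts linearly on $Z$ without eigenvalue $1$, and the map $z\mapsto z^{-1}nzn^{-1}$ is onto $Z$. Lemma~\ref{lem:perp}(2) gives the claim.
\medskip

\noindent\textit{Claim 4: No element $\tau\in\cT$ is $\lambda$-domestic.} By Claim~3 we may assume that $\tau=\theta^i\tau_0$, where $\tau_0$ is a limit of elements $d_m$ with $\epsilon m\to+\infty$. Choose $B$ and $T$ for this sign $\epsilon$. Then $\lambda(s^m)$ is an eigenvalue of $s^m$ of largest absolute value, and so $\tau_0v$ is a nonzero multiple of $v$. Let $z\in Z$ be generic, and put $x=zv\in X$. The vector $x-v$ is a sum of vectors of weights $\lambda-\sum m_i\varphi_i$, with the $m_i\geq 0$ not all zero. These are killed by $\tau_0$, because $|\varphi_i(s^{\epsilon})|>1$. Since $\theta$ normalises $B$, it follows that $\tau x$ is a nonzero multiple of $v$. Hence $(\tau x,x)\neq 0$ by Lemma~\ref{lem:perp}(1).
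\end{proof}

\section{Automorphisms of finite order}\label{sec:finite}

In this section we treat finite cyclic groups. Thinness is now automatic, and the task is to find one weight that works for all nontrivial elements of the group. The descriptions of domestic automorphisms in Lemmas~\ref{lem:laced} and~\ref{lem:two} are essentially known (see \cite{Gor:98,TTM:11,VM:12,VM:14,PVM:22}). We include short proofs, except in types $\sF_4$ and $\sG_2$.

\subsection{The simply laced types}

\begin{lemma}\label{lem:laced}
Let $G$ be simple and simply laced, and let $a$ be a small automorphism. Then $G$ is not of type $\sA_{2n}$, and $a$ is $G$-conjugate to a nontrivial element of $D$.
\end{lemma}

\begin{proof}
Suppose first that $G=\mathsf{PGL}(E)$ with $\dim E$ odd, and that $a$ is outer. Long root subgroups correspond to incident point-hyperplane pairs $(x,\xi)$, and $a$ acts as a linear duality. It maps $(x,\xi)$ to an opposite pair exactly when $x\notin a(x)$ and $a(\xi)\notin\xi$. Each of these open conditions holds somewhere, since $E$ has no nondegenerate alternating form. By irreducibility they hold together, and so $a$ is not small.

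Let $\sigma$ be the image of $a$ in $D$. We may now assume that $\sigma=1$ if the type is $\sA_{2n}$. By Steinberg's theorem we may take $a=\sigma tu$ with $t\in T$ and $u\in U$. By Lemma~\ref{lem:degenerate}(1) the automorphism $\sigma t$ is $\varphi$-domestic, and so (R2) gives $\alpha(t)=1$ for every root $\alpha$ fixed by $\sigma$.

These roots generate the lattice of $\sigma$-fixed characters of $T$. Indeed, this lattice is generated by the orbit sums of simple roots. The Dynkin diagram can be built from a fixed node by adding one orbit at a time, remaining connected throughout, and at each stage the sum of the simple roots present is a fixed root. It follows that $t$ lies in the image of the map $y\mapsto\sigma^{-1}y^{-1}\sigma y$ on $T$. After conjugating by $T$ we have $a=\sigma u$.

Write $u$ as a product of root elements in order of increasing height. Conjugation by root elements of height $h$ does not affect the coordinates of smaller height. It allows us to clear all but one of the coordinates in each $\sigma$-orbit of height $h$. By induction on $h$ we may therefore assume that $u$ involves at most one root from each orbit.

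Suppose that $u\neq 1$. By Lemma~\ref{lem:degenerate}(2), the automorphism $\sigma x_{\alpha}(c)$ is $\varphi$-domestic for some $\alpha\in\Phi^+$ and some $c\neq 0$. Conjugation by the image of $2\rho^{\vee}$ shows that this holds for all $c\neq 0$. The weights of $L(\varphi)$ lie in $\Phi\cup\{0\}$, and so $x_{\alpha}(c)=1+cE_1+c^2E_2$ with $E_2x=\kappa(x,v_{\alpha})v_{\alpha}$, where $v_{\alpha}\neq 0$ has weight $\alpha$. By Lemma~\ref{lem:perp}(1) we have $\kappa\neq 0$. The coefficient of $c^2$ in $(\sigma x_{\alpha}(c)x,x)$ is
$$
\kappa\,(x,v_{\alpha})(\sigma v_{\alpha},x).
$$
This does not vanish identically on the irreducible spanning set $X$, a contradiction. Thus $a=\sigma$, and $\sigma\neq 1$ because $a\neq 1$.
\end{proof}

\subsection{The types with two root lengths}

Let $G$ have type $\sB_n$ ($n\geq 3$), $\sC_n$ ($n\geq 2$), $\sF_4$ or $\sG_2$, so that $\Aut(G)=G$. Let $\cD$ and $\cD'$ be the sets of nontrivial $\varphi$-domestic and $\varphi'$-domestic elements, respectively. For the exceptional types we use the following result of Parkinson and Van Maldeghem, in Bourbaki labelling.

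\begin{thm}[{\cite[Theorems~1.5, 2.4 and~9]{PVM:22}}]\label{thm:PVM}
Let $\theta$ be a nontrivial type preserving automorphism of a split building of type $\sF_4$ (respectively $\sG_2$), in any characteristic. If $\theta$ maps no vertex of type $4$ (respectively $1$) to an opposite vertex, then $\theta$ is a long root elation.
\end{thm}

In type $\sC_n$, with alternating form $\omega$, the long root subgroups correspond to the points $\langle y\rangle$ of the natural module. Two of them generate a unipotent group exactly when the points are perpendicular. Hence
\begin{align}\label{eq:Sp}
a\in\mathsf{Sp}_{2n}\text{ is $\varphi$-domestic if and only if $\omega(ay,y)=0$ for all $y$.}
\end{align}

\begin{lemma}\label{lem:two}
\begin{compactenum}[$(1)$]
\item The elements of $\cD'$ are unipotent, and $\cD\cap\cD'=\emptyset$.
\item Let $b\in\cD'$. In types $\sC_n$, $\sF_4$ and $\sG_2$ the element $b$ is a long root elation. In type $\sB_n$ with $p\neq 2$ we have $(b-1)^2=0$ on the natural module.
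\item Suppose that $p$ is not special, and let $a\in\cD$. Then $a$ is not unipotent. In type $\sB_n$ its semisimple part is the negative of a reflection.
\item If $p$ is special, then every element of $\cD\cup\cD'$ has order $p$.
\end{compactenum}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degenerate}, every element of $G$ degenerates to its semisimple part, and every nontrivial unipotent element degenerates to a long or short root elation.

(1) The short roots generate the root lattice, and so the first statement follows from (R2). The second then follows from (R1).

(2) In types $\sF_4$ and $\sG_2$ the root $\varphi'$ is the fourth and the first fundamental weight, respectively, and Theorem~\ref{thm:PVM} applies.

In type $\sC_n$, conjugate $b$ into the parabolic subgroup $\mathsf{GL}_n\ltimes\mathrm{Sym}_n$ of $\mathsf{Sp}_{2n}$, where $\mathrm{Sym}_n$ is the group of symmetric matrices. Using the centre of $\mathsf{GL}_n$, we see that $b$ degenerates to its Levi component. The roots of $\mathsf{GL}_n$ are short, and by (R1) the element $b$ does not degenerate to a short root elation. So the Levi component is trivial, and $b$ is a symmetric matrix $(b_{ij})$. Suppose that it has rank at least $2$. Then it has an isotropic vector outside its radical, and after a change of basis $b_{nn}=0\neq b_{n-1,n}$. The cocharacter $(2,\ldots,2,1,-1)$ now degenerates $b$ to a short root elation, a contradiction. Hence the rank is $1$, and $b$ is a long root elation.

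In type $\sB_n$ with $p\neq 2$, the module $L(\varphi')$ is the natural one and $X$ is the quadric. So $(bx,x)=c(x,x)$ for all $x$, where $c$ is a constant, and hence $b+b^{-1}=2c$. As $b$ is unipotent we have $c=1$ and $(b-1)^2=0$.

(3) Choose short roots $\alpha,\beta$ whose sum is a long root. Conjugating $x_{\alpha}(1)$ by $x_{\beta}(1)$ gives $x_{\alpha}(1)x_{\alpha+\beta}(c)$, where $c=\pm 3$ in type $\sG_2$ and $c=\pm 2$ otherwise. Since $c\neq 0$, a short root elation degenerates to a long one. By (R1), the set $\cD$ therefore contains no unipotent element. In type $\sB_n$, by (R2) every long root is trivial on the semisimple part of $a$, and so this part is conjugate to $\mathrm{diag}(-1,\ldots,-1,1)$.

(4) The special isogeny is a bijective homomorphism from $G$ to the adjoint group of dual type. It respects Bruhat cells and interchanges long and short roots. By~(\ref{eq:bruhat}) it interchanges $\cD$ and $\cD'$. In view of (2), it remains to consider $a\in\cD$ in type $\sC_n$ with $p=2$. Polarising~(\ref{eq:Sp}) gives $\omega(ay,z)=\omega(y,az)$ for all $y,z$, and so $a=a^{-1}$.
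\end{proof}

\subsection{Cyclic groups and forbidden pairs}

We first show that a forbidden pair rules out a partner.

\begin{lemma}\label{lem:relation}
Let $G$ be simple, and let $A\leq\Aut(G)$ contain a forbidden pair $(a,b)$. Then for every $\gamma\in G$, the homomorphism $A*\ZZ\to\Aut(G)$ sending a generator of $\ZZ$ to $\gamma$ has nontrivial kernel.
\end{lemma}

\begin{proof}
The words $\gamma b\gamma^{-1}a\gamma b\gamma^{-1}a^{-1}$ and $\gamma a\gamma^{-1}b\gamma a\gamma^{-1}b^{-1}$ have infinite order in the free product. So it suffices to show that one of them is unipotent in $G$. In case (F1) this holds for the first word, by the definition of a small automorphism.

In case (F2), the element $\gamma a\gamma^{-1}$ is induced by the reflection $r_y$ in some vector $y$. The second word is induced by $r_yr_{y+z}$, where $z=\tilde by-y$. From $\tilde b+\tilde b^{-1}=2$ we get $(\tilde by,y)=(y,y)$, and so $(z,y)=(z,z)=0$. Thus $r_yr_{y+z}$ acts trivially on $\langle z\rangle$, on $z^{\perp}/\langle z\rangle$ and on $E/z^{\perp}$, and so it is unipotent.
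\end{proof}

Forbidden pairs occur in cyclic groups only under restrictive conditions.

\begin{lemma}\label{lem:rare}
Let $G$ be simple, and let $A\leq\Aut(G)$ be a finite cyclic group containing a forbidden pair $(a,b)$. Then $|A|$ is not a prime power and $p$ is not special. If $G$ is simply laced, then $A\not\leq G$.
\end{lemma}

\begin{proof}
In all cases $b$ is inner of order $p$. In case (F2) the order of $a$ is $2\neq p$, and $a$ is outer in type $\sD_n$. Consider case (F1). If $G$ is simply laced, then $a$ is outer of prime order by Lemma~\ref{lem:laced}. This prime is not $p$, since $A$ is cyclic. Suppose that there are two root lengths. If $p$ were special, then $a$ would have order $p\leq 3$ by Lemma~\ref{lem:two}(4), and so $a=b^{\pm 1}$, contradicting (R1). So $p$ is not special, and $a$ is not a $p$-element by Lemma~\ref{lem:two}(3).
\end{proof}

The next proposition shows that there is no other obstruction.

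\begin{prop}\label{prop:weight}
Let $G$ be simple, and let $A\leq\Aut(G)$ be a finite cyclic group with no forbidden pair. There is a symmetric weight $\lambda$, fixed by $A$, such that no nontrivial element of $A$ is $\lambda$-domestic.
\end{prop}

\begin{proof}
If $A$ has no small element, take $\lambda=\varphi$. So let $a\in A$ be small.
\smallskip

\noindent\textit{The case of two root lengths:} We show that $\lambda=\varphi'$ works. Suppose that $b\in A\cap\cD'$. If $p$ is special, then $a=b^{\pm 1}$ by Lemma~\ref{lem:two}(4). As $\cD'$ is closed under inversion, this contradicts Lemma~\ref{lem:two}(1). So $p$ is not special. In types $\sC_n$, $\sF_4$ and $\sG_2$ the pair $(a,b)$ satisfies (F1) by Lemma~\ref{lem:two}(2). In type $\sB_n$ the semisimple part $a_s$ is a power of $a$, and $(a_s,b)$ satisfies (F2) by Lemma~\ref{lem:two}(2) and~(3). Both conclusions contradict the hypothesis.
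\smallskip

\noindent\textit{The simply laced case:} By Lemma~\ref{lem:laced} the type is not $\sA_{2n}$, and we may assume that $a=\sigma\in D$. Let $H=G^{\sigma}$. The centraliser of $\sigma$ in $D$ is $\langle\sigma\rangle$, and so $A\leq\langle\sigma\rangle\times H$. Let $\{\beta_1,\ldots,\beta_l\}$ be the $\sigma$-orbit corresponding to the highest short root $\varphi'_H$ of $H$, where $l$ is the order of $\sigma$. The weight $\lambda=\beta_1+\cdots+\beta_l=l\varphi'_H$ is dominant and fixed by $A$, and Lemma~\ref{lem:perp} applies to it.

Suppose that $\sigma^ib\in A\backslash\{1\}$ is $\lambda$-domestic, with $b\in H$. If $b=1$, then $\sigma^i$ moves each of the roots $\beta_1,\ldots,\beta_l$. Each coordinate of $z^{-1}\sigma^iz\sigma^{-i}$ is then a nonzero linear function of $z\in Z$, and Lemma~\ref{lem:perp}(2) gives a contradiction. So $b\neq 1$. Since $\sigma$ fixes $v$ and centralises $H$, we have
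$$
(h^{-1}bhv,v)=(\sigma^ib\,hv,hv)=0\quad\text{for all $h\in H$}.
$$
Applying (\ref{eq:bruhat}) in both $G$ and $H$, we conclude that $b$ is $\varphi'_H$-domestic in $H$.

By Lemma~\ref{lem:two}(1) the element $b$ is unipotent. The group $\langle\sigma\rangle\times\langle b\rangle\leq A$ is cyclic, and so $p\neq l$. If $H$ has type $\sC_n$, $\sF_4$ or $\sG_2$, then $b$ is a long root elation of $H$ by Lemma~\ref{lem:two}(2). It is then a long root elation of $G$, and $(\sigma,b)$ satisfies (F1). Otherwise $G=\mathsf{PSO}(E)$ has type $\sD_n$, the automorphism $\sigma$ is induced by a reflection, and $H$ is the special orthogonal group of its fixed hyperplane. Here $p\neq 2$, and $(\sigma,b)$ satisfies (F2) by Lemma~\ref{lem:two}(2). Again we have a contradiction.
\end{proof}

We return to a semisimple group $G$, with $\Delta$ and $\Lambda$ as in Section~\ref{sec:criterion}.

\begin{thm}\label{thm:tamefinite}
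Let $A\leq\Delta$ be a nontrivial finite cyclic group, and let $G_1$ be a simple factor in which some element of $\Lambda$ has infinite order. If the stabiliser $A_1$ of $G_1$ in $A$ acts faithfully on $G_1$ and contains no forbidden pair, then $A$ is tame.
\end{thm}

\begin{proof}
Let $\lambda_1$ be a weight of $G_1$ given by Proposition~\ref{prop:weight} for $A_1$. Let $G_1,\ldots,G_l$ be the $A$-orbit of $G_1$, and let $\lambda_1,\ldots,\lambda_l$ be the corresponding translates of $\lambda_1$. Put $\lambda=\sum\lambda_i$, choose $K$ by Lemma~\ref{lem:place}, and let $\cT$ be the image of $A\backslash\{1\}$. Then (T1), (T2) and (T3) hold.

We have $V=\bigotimes L(\lambda_i)$, and $X$ consists of the tensors $x=\bigotimes x_i$ with $x_i$ in the cone $X_i$ of $L(\lambda_i)$. An element $a\in A\backslash\{1\}$ acts through isomorphisms $a_i:L(\lambda_i)\to L(\lambda_{a(i)})$, and up to a nonzero constant
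$$
(ax,x)=\prod_{i=1}^l(a_ix_i,x_{a(i)}).
$$
Since $\prod X_i$ is irreducible, for (T4) it suffices to show that each factor is a nonzero function. If $a\notin A_1$, then $a(i)\neq i$ for all $i$ because $A$ is abelian, and the claim holds since the cones span. If $a\in A_1$, then $a_1$ is not $\lambda_1$-domestic. Up to a scalar, each $a_i$ is conjugate to $a_1$ by an element of $A$, and the claim holds again.
\end{proof}

\section{Partners in linear groups}\label{sec:proofs}

In this section we prove the results of the introduction. Let $\Gamma$, $\Gamma^{\circ}$, $G$ and $\Ad$ be as defined there.

\subsection{The main theorems}

The group $\Gamma$ permutes the essential factors. Let $G'$ be their product, and let $\Ad':\Gamma\to\Aut(G')$ be the resulting homomorphism.

\begin{lemma}\label{lem:reduce}
The kernel of $\Ad'$ is amenable. There is a finitely generated subgroup $\Gamma_1\leq\Gamma^{\circ}$ whose image in $G'$ is Zariski dense, and whose image in each essential factor contains an element of infinite order.
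\end{lemma}

\begin{proof}
The group $\Gamma^{\circ}\cap\ker\Ad'$ maps to the product of the inessential factors with solvable kernel and torsion image. Torsion linear groups are locally finite by Schur's theorem, and the first statement follows.

For each essential factor choose an element of $\Gamma^{\circ}$ with infinite order in that factor. Among the finitely generated subgroups of $\Gamma^{\circ}$ containing these elements, choose $\Gamma_1$ so that the Zariski closure of $\Ad'(\Gamma_1)$ has maximal dimension. The identity component $N$ of this closure does not change when a generator is added to $\Gamma_1$. Hence $N$ is normalised by $\Ad'(\Gamma^{\circ})$, and so it is normal in $G'$. It projects nontrivially to every factor, and thus $N=G'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:infinite}, \ref{thm:finite} and~\ref{thm:common}]
We first prove that the conditions are necessary. Let $f$ have a partner $\gamma$, and put $A=\langle f\rangle$. Replacing $\gamma$ by a power, we may assume that $\gamma\in\Gamma^{\circ}$. By Lemma~\ref{lem:normal} the group $\Pi=A*\langle\gamma\rangle$ meets the amenable radical of $\Gamma$ trivially. This gives the implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:infinite}. The implication $(2)\Rightarrow(3)$ holds because $\ker\Ad$ is amenable.

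Suppose that $f$ has finite order. By the above, $\Pi$ embeds in $\prod_O\Aut(G_O)$, where $O$ runs over the $A$-orbits of simple factors and $G_O$ is the product of the factors in $O$. By Lemma~\ref{lem:normal} it embeds in a single group $\Aut(G_O)$. The factors in $O$ all have the same stabiliser $A_1$ in $A$. So $A_1*\langle\gamma\rangle$ embeds in $\prod_{G_i\in O}\Aut(G_i)$, and hence, by the same lemma, in a single group $\Aut(G_i)$. Then $G_i$ is essential and $A_1$ acts faithfully on it. By Lemma~\ref{lem:relation}, the group $A_1$ contains no forbidden pair.

Conversely, let $F$ be a nonempty finite subset of $\Gamma\backslash\{1\}$, each element of which satisfies either condition (3) of Theorem~\ref{thm:infinite} or the condition of Theorem~\ref{thm:finite}. We show that $F$ has a common partner, which completes the proof of all three theorems.

The map $\Ad'$ is injective on $\langle f\rangle$ for each $f\in F$. This is clear if $f$ has finite order. Otherwise some power of $f$ lies in $\Gamma^{\circ}$ and has infinite order in some factor, which is then essential. Let $\Delta=\Ad'(\langle\Gamma_1,F\rangle)$, with $\Gamma_1$ as in Lemma~\ref{lem:reduce}. This group is finitely generated, and so it is defined over a finitely generated field $k$. Moreover $\Lambda=\Delta\cap G'$ is Zariski dense in $G'$. By Theorems~\ref{thm:tameinfinite} and~\ref{thm:tamefinite}, the groups $\Ad'(\langle f\rangle)$ with $f\in F$ are tame. Theorem~\ref{thm:criterion} provides a common partner for $\Ad'(F)$ in $\Lambda$, and any preimage in $\Gamma$ is a common partner for~$F$.
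\end{proof}

\subsection{Consequences for property $\Pn$}

\begin{proof}[Proof of Corollary~\ref{cor:torsionfree}]
(1) By Theorems~\ref{thm:infinite} and~\ref{thm:common}, it is enough to find a partner for an element $f\neq 1$ of prime power order. Let $z\in\langle f\rangle$ have prime order. By Lemma~\ref{lem:reduce} the map $\Ad'$ is injective. So there is an essential factor $G_i$ which is either moved by $z$, or on which $z$ acts nontrivially. Every nontrivial subgroup of $\langle f\rangle$ contains $z$, and hence the stabiliser of $G_i$ in $\langle f\rangle$ acts faithfully on $G_i$. It contains no forbidden pair by Lemma~\ref{lem:rare}, and Theorem~\ref{thm:finite} applies.

(2) A finitely generated linear group has a normal subgroup of finite index whose torsion elements are unipotent \cite[Chapter~4]{Weh:73}. The amenable radical of this subgroup is normal in $\Gamma$, and so it is trivial. Now apply (1).
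\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Here $\Ad$ is the inclusion of $\Gamma$ in $G$, and $G$ is essential by Schur's theorem. By Lemma~\ref{lem:rare}, no finite cyclic subgroup of $\Gamma$ contains a forbidden pair. The first statement now follows from Theorems~\ref{thm:infinite}, \ref{thm:finite} and~\ref{thm:common}. The group $\mathsf{PGL}_n(\FF_q[t])$ has elements of infinite order, and it is Zariski dense because it meets each standard root subgroup in an infinite set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Sp}]
As above, $\Gamma=\mathsf{PSp}_{2n}(\FF_q[t])$ is Zariski dense in the adjoint group of type~$\sC_n$. By Theorem~\ref{thm:infinite} its amenable radical is a torsion group. The eigenvalues of a torsion element of $\mathsf{Sp}_{2n}(\FF_q[t])$ have degree at most $2n$ over $\FF_q$, and so the radical has finite exponent. Its Zariski closure is therefore a proper normal subgroup of a simple group, and hence is trivial.

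Write $\FF_q^{2n}=E_1\perp E_2$ with both summands nonzero and nondegenerate. Let $a$ act as $-1$ on $E_1$ and as $1$ on $E_2$, and let $b$ be a symplectic transvection with centre in $E_2$. These elements commute, and their images in $\Gamma$ have orders $2$ and $p$. By~(\ref{eq:Sp}) the element $a$ is small. Thus $f=ab$ has order $2p$ and $\langle f\rangle$ contains a forbidden pair, so that $f$ has no partner by Theorem~\ref{thm:finite}.
\end{proof}

We end by indicating where the argument stops in characteristic zero.

\begin{remark}\label{rem:zero}
Let $f\in\mathsf{SL}_3(\ZZ)$ have eigenvalues $\mu^{-2}$ and $\mu e^{\pm i\vartheta}$, with $\mu>1$ and $\vartheta/\pi$ irrational. Its rescaled powers accumulate on a circle, and so the analogue of Claim~1 in the proof of Theorem~\ref{thm:tameinfinite} is false. We do not know whether every such element has a partner in $\mathsf{SL}_3(\ZZ)$.
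\end{remark}

\end{document}
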